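\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\db}{\overline{\partial}_b}
\newcommand{\Lb}{\overline{L}}
\newcommand{\zb}{\overline{\zeta}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{CR eigenvalue estimate by Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact weakly pseudoconvex CR manifold of dimension $2n-1$ with a transversal CR $S^1$-action. Wang and Zhou obtained a sharp bound for the number of eigenvalues at most $\lambda$ of $\Box_b$ on the $m$-th Fourier component of the $(n-1,q)$-forms. We give a short elementary proof. The Gram matrix of $N$ orthonormal eigenforms is the identity, and it is also an integral of matrices of bounded rank. By Kohn's basic estimate and Stokes' theorem, a Riemann sum with $O\big((\lambda+1)^q(\lambda+m+1)^{n-1-q}\big)$ terms approximates this integral within $N/2$ in trace norm. Comparing ranks gives the bound. No monotonicity formula, rescaling or elliptic regularity is needed.
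\end{abstract}

\maketitle

\section{Introduction}

Let $(X,T^{1,0}X)$ be a compact connected CR manifold of dimension $2n-1$, $n\geq2$. The tangential Cauchy--Riemann operator $\db$ defines the Kohn--Rossi cohomology of $X$ \cite{KR65}, and a Hermitian metric defines the Kohn Laplacian $\Box_b$. If $X$ carries a transversal CR $S^1$-action that preserves the metric, then $\Box_b$ acts on each Fourier component $\Omega^{p,q}_m(X)$ of the space of smooth $(p,q)$-forms. We write $\mathcal H^{p,q}_{b,m,\leq\lambda}$ for the span of its eigenforms in $\Omega^{p,q}_m(X)$ with eigenvalue at most $\lambda$.

The model case is the circle bundle of a Hermitian line bundle $L$ over a compact complex manifold of dimension $n-1$. There the $m$-th Fourier component consists of forms with values in $L^m$. For semipositive $L$ and $q\geq 1$, Siu \cite{Siu84} and Demailly \cite{Dem85} showed that the $q$-th cohomology of $L^m$ has dimension $o(m^{n-1})$. Berndtsson \cite{Ber02} found the optimal order $m^{n-1-q}$, as part of an eigenvalue estimate. Hsiao and Li \cite{HL16} carried Demailly's Morse inequalities over to CR manifolds with $S^1$-action, and Wang and Zhou did the same for Berndtsson's estimate.

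\begin{thm}[{Wang--Zhou \cite[Theorem 1.1]{WZ24}}]\label{main}
Suppose that $X$ is weakly pseudoconvex and has a transversal CR $S^1$-action, and fix a $T$-rigid Hermitian metric as in Section \ref{sec:prelim}. There is a constant $C$ such that, for $0\leq q\leq n-1$ and all integers $m\geq1$,
\begin{align*}
\dim\mathcal H^{n-1,q}_{b,m,\leq\lambda}&\leq C(\lambda+1)^q\,m^{n-1-q} &&\text{if } 0\leq\lambda\leq m,\\
\dim\mathcal H^{n-1,q}_{b,m,\leq\lambda}&\leq C\lambda^{n-1} &&\text{if } \lambda\geq m.
\end{align*}
\end{thm}

The first bound is stated in \cite{WZ24} for large $m$. Its order is attained on the circle bundles of Berndtsson's examples. At $\lambda=0$ it bounds the Fourier components of the Kohn--Rossi cohomology, by Hodge theory.

The proof in \cite{WZ24} passes to the canonical coordinates of Baouendi--Rothschild--Treves \cite{BRT85} and then follows \cite{Ber02}. Siu's $\partial\overline\partial$-formula \cite{Siu82} gives a differential inequality for the mass of a closed form on balls. An induction turns this into the \emph{local mass estimate}
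\[
\int_{|z|<r}|u|^2\leq Cr^{2q}(\lambda+1)^q\|u\|^2 .
\]
Rescaling, together with elliptic estimates for powers of the Laplacian, then yields a pointwise bound. The extremal property of the reproducing kernel converts it into a dimension bound, and an exact sequence handles the forms that are not closed. The extensions in \cite{HW19,WZ19} use the same method. In recent work on nef and pseudoeffective line bundles over K\"ahler manifolds, Qin \cite{Qin26} and Chen--Shao--Wang--Zhou \cite{CSWZ26} replace the rescaling by a spectral argument with an auxiliary line bundle, but they still rely on the local mass estimate.

The purpose of this paper is to prove Theorem \ref{main} without any of these steps. We use only integration by parts, an error bound for Riemann sums, and linear algebra. The eigenvalue equation plays no role beyond a bound on the energy $Q(u)=\|\db u\|^2+\|\db^*u\|^2$, so what we prove is the following.

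\begin{thm}\label{energy}
Under the hypotheses of Theorem \ref{main} there is a constant $C$ with the following property. If $m\geq0$, $\lambda\geq0$, and $u^1,\dots,u^N\in\Omega^{n-1,q}_m(X)$ are orthonormal with $Q(u^k)\leq\lambda$ for every $k$, then
\[
N\leq C(\lambda+1)^q(\lambda+m+1)^{n-1-q}.
\]
\end{thm}

Here is the idea. Put $p=n-1-q$, and let $\gamma^k$ be the $(p,0)$-form Hodge dual to $u^k$. Locally,
\[
\Phi=\big(\gamma^k\wedge\overline{\gamma^l}\big)_{k,l=1}^N
\]
is a matrix-valued $2p$-form in the $2p+2q$ variables transversal to the orbits. Its coefficients have bounded rank, and integrating it against fixed forms produces the identity matrix. Measured in trace norm, a general derivative of $\Phi$ has size $N\sqrt{\lambda+m+1}$, whereas $d\Phi$ has size only $N\sqrt{\lambda+1}$. By Stokes' theorem, $d\Phi$ alone controls how the integral of $\Phi$ over a $2p$-dimensional slice changes when the slice moves. A Riemann sum therefore needs about $\sqrt{\lambda+m+1}$ nodes in each of the $2p$ directions along the slice, but only about $\sqrt{\lambda+1}$ nodes in each of the other $2q$ directions. The rank of the sum is at most a constant times the number of nodes, and a matrix close to the identity has rank at least $N/2$.

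Several ingredients are borrowed. The diagonal entries of $\Phi$ are, up to a constant, the positive forms to which Berndtsson applies Siu's formula. Lemma \ref{kohn} is Kohn's basic estimate \cite{Ko65,CS01}, with the dependence on $m$ recorded. Averaging over the translates of a grid, with an error controlled by the boundary, is the idea behind the deformation theorem of Federer and Fleming \cite{FF60}. Counting eigenvalues by finite-rank approximation on a grid is classical (see \cite{BS67}), and a finite-rank approximation of a different kind is used for harmonic forms in \cite{Qin26}. What appears to be new is the use of the whole matrix $\Phi$, in trace norm and with two mesh sizes. The argument bounds dimensions only. It does not reproduce the pointwise kernel bounds of \cite{Ber02,WZ24}.

Section \ref{sec:prelim} fixes the definitions and Section \ref{sec:local} the local notation. Section \ref{sec:kohn} proves the basic estimate, and Section \ref{sec:sums} the lemma on Riemann sums. Both theorems are proved in Section \ref{sec:proof}. Section \ref{sec:appl} notes two further cases to which the proof applies.

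\section{CR manifolds with transversal CR $S^1$-action}\label{sec:prelim}

Our conventions are those of \cite{HL16,WZ24}. Let $T$ be the real vector field generating the action. The action is \emph{CR} if it preserves $T^{1,0}X$, and \emph{transversal} if
\begin{equation}\label{split}
\mathbb CTX=T^{1,0}X\oplus T^{0,1}X\oplus\mathbb CT .
\end{equation}
Let $\eta$ be the real $1$-form that vanishes on the first two summands and has $\eta(T)=1$. (It is $-\omega_0$ in \cite{WZ24}.) The Levi form is
\[
\mathcal L(V,\overline W)=-\frac1{2i}\,\eta\big([V,\overline W]\big),\qquad V,W\in C^\infty(X,T^{1,0}X),
\]
and $X$ is \emph{weakly pseudoconvex} if $\mathcal L\geq0$ everywhere.

We fix a Hermitian metric $\langle\cdot|\cdot\rangle$ on $\mathbb CTX$ that is \emph{$T$-rigid}, meaning invariant under the action. As in \cite{WZ24}, it is real on real vectors, makes \eqref{split} orthogonal, and has $|T|=1$. It determines a volume form $dv_X$ and an $L^2$ inner product $(\cdot|\cdot)$ on forms. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_D$ for the $L^2$ norm over a subset $D$.

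Through \eqref{split}, a $(p,q)$-form is an ordinary differential form whose contraction with $T$ vanishes, and $\db u$ is the $(p,q+1)$-component of $du$. Let $\db^*$ be the formal adjoint, and put
\[
\Box_b=\db\db^*+\db^*\db,\qquad \Omega^{p,q}_m(X)=\{u\in\Omega^{p,q}(X):Tu=imu\},
\]
where $Tu$ is the Lie derivative. Note that $Q(u)=(\Box_bu|u)$.

From now on $q$ is fixed, and
\[
\nu=n-1,\qquad p=\nu-q,\qquad a=\sqrt{\lambda+1},\qquad b=\sqrt{\lambda+m+1}.
\]
Constants $C$ and $O(\cdot)$ may depend on the geometric data and on fixed coordinates, frames and cutoff functions. They never depend on $m$, $\lambda$, $N$ or the forms being estimated.

\section{Local picture: invariant frames}\label{sec:local}

Since $T$ has no zeros, every point of $X$ lies in a coordinate box
\[
D=U\times(-\delta,\delta),\qquad U=(0,1)^{2\nu},
\]
with real coordinates $(x,\theta)$ that extend to a box $D'\Supset D$ and satisfy $T=\partial/\partial\theta$. We call $D$ a \emph{patch}. Choose an orthonormal frame $L_1,\dots,L_\nu$ of $T^{1,0}X$ along $\{\theta=0\}$, and extend it to $D'$ by the flow of $T$. It remains an orthonormal frame of $T^{1,0}X$. Let $\zeta^j,\zb^j,\eta$ be the coframe dual to $L_j,\Lb_j,T$. The forms $\zeta^j$ are invariant and vanish on $T$, so they are forms in $x$ alone. Likewise $dv_X=\rho(x)\,dx\,d\theta$ with $\rho>0$.

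Put $\zeta=\zeta^1\wedge\dots\wedge\zeta^\nu$. A $(\nu,q)$-form is written
\[
u=\sum_{|J|=q}u_J\,\zeta\wedge\zb^J
\]
with increasing multi-indices $J$, and vector fields act on it through the coefficients $u_J$. If $u\in\Omega_m^{\nu,q}(X)$, then $u_J(x,\theta)=e^{im\theta}u_J(x,0)$. Define $\varepsilon_j(\zeta\wedge\zb^J)=\zeta\wedge\zb^j\wedge\zb^J$, and let $\iota_j$ be the pointwise adjoint of $\varepsilon_j$. These operators have constant coefficients and satisfy
\begin{equation}\label{car}
\iota_k\varepsilon_j+\varepsilon_j\iota_k=\delta_{jk}.
\end{equation}
Finally, define a pointwise linear isometry $\star$ from $(\nu,q)$-forms to $(p,0)$-forms by
\[
\star\big(\zeta\wedge\zb^{j_1}\wedge\dots\wedge\zb^{j_q}\big)=L_{j_1}\lrcorner\cdots L_{j_q}\lrcorner\,\zeta .
\]
Thus $\star u=\sum_J\pm u_J\,\zeta^{J^c}$, where $J^c$ is the complement of $J$. Up to a constant factor, $\star$ is the Hodge star. For $u,w\in\Omega^{\nu,q}_m(X)$ the factors $e^{\pm im\theta}$ cancel in $\star u\wedge\overline{\star w}$, which is therefore a $2p$-form in $x$ alone.

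\begin{lemma}\label{star}
\textup{(i)} $\zeta^j\wedge\star u=\star\,\iota_ju$.

\textup{(ii)} For every $\chi\in C_c^\infty(D)$ there is a smooth $2q$-form $\Psi$ with compact support in $U$ such that, for all $m$ and all $u,w\in\Omega^{\nu,q}_m(X)$,
\[
\int_X\chi\,\langle u|w\rangle\,dv_X=\int_U\star u\wedge\overline{\star w}\wedge\Psi .
\]
\end{lemma}

\begin{proof}
(i) By definition, $\star$ turns $\varepsilon_k$ into $L_k\lrcorner$. The pair $\zeta^j\wedge$, $L_k\lrcorner$ obeys the same anticommutation rule \eqref{car} as the pair $\iota_j$, $\varepsilon_k$. Both $\zeta^j\wedge$ and $\iota_j$ annihilate $\zeta$, so the identity follows.

(ii) We have $\star u\wedge\overline{\star w}\wedge\zeta^J\wedge\zb^J=\pm u_J\overline{w_J}\,\zeta\wedge\zb$, and $\zeta\wedge\zb$ is a nowhere vanishing multiple of $dx$. Hence there are smooth functions $h_J(x)$ such that $\Psi_0=\sum_Jh_J\,\zeta^J\wedge\zb^J$ satisfies $\star u\wedge\overline{\star w}\wedge\Psi_0=\langle u|w\rangle\rho\,dx$ for all $u,w$. Take $\Psi=\big(\int\chi\,d\theta\big)\Psi_0$.
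\end{proof}

\section{Local representations of $\db$, $\db^*$ and the basic estimate}\label{sec:kohn}

For a function $f$ on $D'$ we have
\begin{equation}\label{df}
df=\sum_j(L_jf)\,\zeta^j+\sum_j(\Lb_jf)\,\zb^j+(Tf)\,\eta,
\end{equation}
and the formal adjoint of $L_j$ is $-\Lb_j$ plus a smooth function. Consequently, on $(\nu,q)$-forms, $\db$ and $\db^*$ agree with
\[
P=\sum_j\varepsilon_j\Lb_j\qquad\text{and}\qquad P'=\sum_j\iota_jL_j,
\]
respectively, up to an overall sign and up to terms of order zero that do not involve $m$. For any form $\gamma$ we put $d_m\gamma=d\gamma-im\,\eta\wedge\gamma$.

\begin{lemma}\label{kohn}
Let $X$ be weakly pseudoconvex and $m\geq0$. If $u\in\Omega^{\nu,q}_m(X)$, $\|u\|=1$ and $Q(u)\leq\lambda$, then
\[
\|d_m{\star u}\|_D\leq Ca,\qquad \|L_ju\|_D+\|\Lb_ju\|_D\leq Cb\quad(1\leq j\leq\nu).
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C^\infty_c(D')$ with $0\leq\chi\leq1$ and $\chi=1$ on $D$. Put $v=\chi u$, $v_j=\iota_jv$ and $G^2=\sum_j\|\Lb_jv\|^2$. Then
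\begin{equation}\label{v}
\|v\|\leq1,\qquad \|Pv\|+\|P'v\|\leq Ca,\qquad \|Tv-imv\|\leq C.
\end{equation}
Write $c_{kj}=\mathcal L(L_k,\Lb_j)$. We claim that, for $(f,g)=(v,v)$ and for $(f,g)=(v_k,v_j)$,
\begin{equation}\label{comm}
(L_kf|L_jg)-(\Lb_jf|\Lb_kg)=2m\,(c_{kj}f|g)+O(G+1).
\end{equation}
Indeed, by the definition of $\mathcal L$, the bracket $[L_k,\Lb_j]$ equals $-2ic_{kj}T$ plus a combination of the $L_l$ and $\Lb_l$. Integrating by parts, we find that the left side of \eqref{comm} is $(-2ic_{kj}Tf|g)$ plus terms $(h\Lb_lf|g)$ and $(hL_lf|g)$ with fixed smooth functions $h$. The terms of the first kind are $O(G)$. Those of the second kind are $O(G+1)$, after moving $L_l$ onto $g$. By \eqref{v}, $(-2ic_{kj}Tf|g)=2m(c_{kj}f|g)+O(1)$, and the claim follows.

By \eqref{car} and the definition of $P'$,
\[
\|Pv\|^2=G^2-\sum_{j,k}(\Lb_jv_k|\Lb_kv_j),\qquad \|P'v\|^2=\sum_{j,k}(L_kv_k|L_jv_j).
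\]
Adding these and applying \eqref{comm} gives
\begin{equation}\label{basic}
\|Pv\|^2+\|P'v\|^2=G^2+2m\sum_{j,k}(c_{kj}v_k|v_j)+O(G+1).
\end{equation}
The middle term on the right is nonnegative, because $m\geq0$ and $\mathcal L\geq0$. So $G^2\leq Ca^2+C(G+1)$, and hence $G\leq Ca$. Now \eqref{comm} with $f=g=v$ and $k=j$ gives
\[
\|L_jv\|^2\leq G^2+Cm+C(G+1)\leq Cb^2 .
\]
Since $v=u$ on $D$, this proves the second assertion.

For the first, use \eqref{df} and $Tu_J=imu_J$, and then Lemma \ref{star}(i). On $D$ we obtain
\begin{align*}
d_m{\star u}&=\sum_j\zeta^j\wedge\star L_ju+\sum_j\zb^j\wedge\star\Lb_ju+O(|u|)\\
&=\star P'v+\sum_j\zb^j\wedge\star\Lb_jv+O(|u|).
\end{align*}
Each term has norm at most $Ca$.
\end{proof}

\section{A preparation for counting: Riemann sums with two mesh sizes}\label{sec:sums}

This section involves no CR geometry. Let $U=(0,1)^{r+s}$ with $r,s\geq0$, and let $E$ be a finite-dimensional complex normed space. For a smooth $E$-valued form $\Phi=\sum_I\Phi_I\,dx^I$ on $\overline U$, put
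\[
[\Phi]=\sum_I\int_U\|\Phi_I\|_E\,dx,\qquad [\nabla\Phi]=\sum_{I,j}\int_U\|\partial_j\Phi_I\|_E\,dx .
\]

\begin{lemma}\label{sums}
Let $\Psi$ be a smooth scalar $s$-form with compact support in $U$. Let $\Phi$ be a smooth $E$-valued $r$-form on $\overline U$, and let $A,B$ be positive integers. Then there is a linear combination $R$ of at most $CA^sB^r$ vectors of the form $\Phi_I(x)$ such that
\[
\Big\|\int_U\Phi\wedge\Psi-R\,\Big\|_E\leq C\,\frac{[\Phi]+[d\Phi]}{A}+C\,\frac{[\Phi]+[\nabla\Phi]}{B}.
\]
The constant $C$ depends only on $r$, $s$ and $\Psi$. In particular, it does not depend on $E$.
\end{lemma}

\begin{proof}
Treating the terms of $\Psi$ separately and renumbering the coordinates, we may assume that $\Psi=\psi\,dx_{r+1}\wedge\dots\wedge dx_{r+s}$. Regard the compactly supported form $\psi\Phi$ as a form on the torus $(\mathbb R/\mathbb Z)^{r+s}$. Let $f$ be its coefficient of $dx_1\wedge\dots\wedge dx_r$. The integral to be approximated is $\int f$.

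Put $\kappa_j=B$ for $j\leq r$ and $\kappa_j=A$ for $j>r$. Let $\mathbf e_j$ be the $j$-th unit vector. For smooth $E$-valued functions $g$ on the torus, define
\[
M_jg(x)=\int_0^1g(x+t\mathbf e_j)\,dt,\qquad S_jg(x)=\frac1{\kappa_j}\sum_{l=1}^{\kappa_j}g\Big(x+\frac l{\kappa_j}\mathbf e_j\Big).
\]
These operators commute with each other and with derivatives, and they do not increase the $L^1$ norm. Moreover, $M_jg$ is the mean of the translates $S_jg(\cdot+t\mathbf e_j)$ over $0\leq t\leq1/\kappa_j$. Since $\|g(\cdot+t\mathbf e_j)-g\|_{L^1}\leq t\|\partial_jg\|_{L^1}$, it follows that
\[
\|(S_j-M_j)g\|_{L^1}\leq\kappa_j^{-1}\|\partial_jg\|_{L^1}.
\]
Let $S=S_1\cdots S_{r+s}$. We have $M_1\cdots M_{r+s}f=\int f$ and
\[
S-M_1\cdots M_{r+s}=\sum_jS_{j+1}\cdots S_{r+s}\,(S_j-M_j)\,M_1\cdots M_{j-1}.
\]
Therefore
\begin{equation}\label{tele}
\Big\|Sf-\int f\,\Big\|_{L^1}\leq\sum_j\kappa_j^{-1}\,\|M_1\cdots M_{j-1}\,\partial_jf\|_{L^1}.
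\end{equation}

For $j\leq r$, the norm on the right is at most $\|\partial_jf\|_{L^1}\leq C([\Phi]+[\nabla\Phi])$.

For $j>r$, consider the coefficient of $dx_j\wedge dx_1\wedge\dots\wedge dx_r$ in $d(\psi\Phi)$. It differs from $\partial_jf$ by a sum of terms $\partial_kg_k$ with $k\leq r$. The operator $M_1\cdots M_{j-1}$ annihilates these terms, because $M_k\partial_k=0$. (This is Stokes' theorem on the slices.) Hence the norm on the right of \eqref{tele} is at most $[d(\psi\Phi)]\leq C([\Phi]+[d\Phi])$.

The torus has volume one, so at some point $x$ the quantity $\|Sf(x)-\int f\|_E$ is at most the right side of \eqref{tele}. Take $R=Sf(x)$, which is an average of $A^sB^r$ values of $f$.
\end{proof}

We apply the lemma to the space $E$ of complex $N\times N$ matrices with the trace norm
\[
\|Y\|_{\tr}=\sup\{|\tr(YZ)|:\|Z\|_{\mathrm{op}}\leq1\}.
\]
For column vectors $\xi,\xi'\in\mathbb C^N$ and any matrix $R$,
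\begin{equation}\label{trace}
\|\xi\,\xi'^*\|_{\tr}\leq|\xi|\,|\xi'|,\qquad N-\rank R\leq\|\Id-R\|_{\tr}.
\end{equation}
The first inequality holds because $\tr(\xi\xi'^*Z)=\xi'^*Z\xi$. For the second, take $Z$ to be the orthogonal projection onto $\ker R$. Then $\tr((\Id-R)Z)=\tr Z=N-\rank R$.

\section{Proof of Theorems \ref{main} and \ref{energy}}\label{sec:proof}

Let $u^1,\dots,u^N$ be as in Theorem \ref{energy}. We proceed in three steps.

\medskip
\noindent\textbf{Step 1. The identity matrix as an integral.}
Let $\bu$ be the column with entries $u^1,\dots,u^N$, so that $|\bu|^2=\sum_k|u^k|^2$. On a patch $D$, its coefficients $\bu_J$ take values in $\mathbb C^N$. Put $\Gamma=\star\bu$, let $\Gamma^*$ be the conjugate row, and set
\[
\Phi=\Gamma\wedge\Gamma^*=\big(\star u^k\wedge\overline{\star u^l}\,\big)_{k,l}.
\]
This is a matrix-valued $2p$-form in $x$ alone. Its coefficients in the basis $dx^I$ are
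\begin{equation}\label{coeff}
\Phi_I=\sum_{|J|=|K|=q}h_{IJK}(x)\,\bu_J\bu_K^*,
\end{equation}
where the smooth functions $h_{IJK}$ depend only on the frame. The range of $\Phi_I(x)$ lies in the span of the vectors $\bu_J(x,0)$, so
\begin{equation}\label{rank}
\rank\Phi_I(x)\leq\binom\nu q.
\end{equation}

Fix a finite cover of $X$ by patches $D_\alpha$ and a subordinate partition of unity, and let $\Phi_\alpha$ be the form $\Phi$ on $D_\alpha$. Since the $u^k$ are orthonormal, Lemma \ref{star}(ii) gives
\begin{equation}\label{gram}
\Id=\sum_\alpha\int_U\Phi_\alpha\wedge\Psi_\alpha .
\end{equation}
The $2q$-forms $\Psi_\alpha$ depend neither on $m$ nor on the $u^k$.

\medskip
\noindent\textbf{Step 2. The derivatives of $\Phi$ in trace norm.}
We show that on each patch
\begin{equation}\label{three}
[\Phi]\leq CN,\qquad[d\Phi]\leq CaN,\qquad[\nabla\Phi]\leq CbN.
\end{equation}
The terms containing $m$ cancel in
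\[
d_m\Gamma\wedge\Gamma^*+(-1)^p\,\Gamma\wedge(d_m\Gamma)^*,
\]
so this expression equals $d\Phi$. Also, $\partial/\partial x_k$ is a fixed combination of the $L_j$, the $\Lb_j$ and $T$, while $T\Phi_I=0$. Thus only $L_j$ and $\Lb_j$ occur when we differentiate \eqref{coeff}. By the Leibniz rule and the first inequality in \eqref{trace}, we get pointwise on $D$
\begin{align*}
\|\Phi_I\|_{\tr}&\leq C|\bu|^2,\\
\|(d\Phi)_I\|_{\tr}&\leq C|\bu|\,|d_m\Gamma|,\\
\|\partial_k\Phi_I\|_{\tr}&\leq C|\bu|\Big(|\bu|+\sum_j|L_j\bu|+\sum_j|\Lb_j\bu|\Big).
\end{align*}
We have $\|\bu\|^2=N$. Lemma \ref{kohn}, squared and summed over the $N$ forms, gives
\[
\|d_m\Gamma\|_D^2\leq Ca^2N,\qquad\|L_j\bu\|_D^2+\|\Lb_j\bu\|_D^2\leq Cb^2N .
\]
Integrate the three pointwise bounds over $D$, noting that their left sides do not depend on $\theta$. The Cauchy--Schwarz inequality then yields \eqref{three}.

\medskip
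\noindent\textbf{Step 3. Comparison of ranks.}
Apply Lemma \ref{sums}, with $r=2p$ and $s=2q$, to each term of \eqref{gram}, and add the results. By \eqref{rank} and \eqref{three}, for any positive integers $A,B$ there is a matrix $R$ with
\[
\rank R\leq CA^{2q}B^{2p},\qquad\|\Id-R\|_{\tr}\leq C_0N\Big(\frac aA+\frac bB\Big),
\]
where $C_0\geq1$ is a constant. Choose $A=\lceil4C_0a\rceil$ and $B=\lceil4C_0b\rceil$. Then $\|\Id-R\|_{\tr}\leq N/2$, and the second inequality in \eqref{trace} gives
\[
\frac N2\leq\rank R\leq Ca^{2q}b^{2p}=C(\lambda+1)^q(\lambda+m+1)^{n-1-q}.
\]
This proves Theorem \ref{energy}.

To deduce Theorem \ref{main}, note that eigenforms of $\Box_b$ with distinct eigenvalues are orthogonal. Hence $Q(u)\leq\lambda\|u\|^2$ for every $u\in\mathcal H^{n-1,q}_{b,m,\leq\lambda}$, and Theorem \ref{energy} applies to every finite orthonormal family in this space. Thus
\[
\dim\mathcal H^{n-1,q}_{b,m,\leq\lambda}\leq C(\lambda+1)^q(\lambda+m+1)^{n-1-q}.
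\]
If $m\geq1$ and $\lambda\leq m$, then $\lambda+m+1\leq3m$. If $1\leq m\leq\lambda$, then $\lambda+1\leq\lambda+m+1\leq3\lambda$. Both bounds follow. \qed

\section{Applications}\label{sec:appl}

\begin{rmk}[Weaker positivity]
Pseudoconvexity was used only for the sign of the middle term in \eqref{basic}. Diagonalize the Levi form at a point, with eigenvalues $\mu_1,\dots,\mu_\nu$. There
\[
\sum_{j,k}c_{kj}\langle\iota_kv|\iota_jv\rangle=\sum_{|J|=q}\Big(\sum_{j\in J}\mu_j\Big)|v_J|^2 .
\]
So both theorems hold in degree $q$ whenever every sum of $q$ Levi eigenvalues is nonnegative. For harmonic forms with values in a line bundle, the estimate under this condition is due to H.~Wang \cite{HW19}.
\end{rmk}

\begin{rmk}[Orbifolds]
The proof also gives the version of Theorem \ref{main} for compact CR orbifolds in \cite{WZ24}. Take the patches inside finitely many uniformizing charts, and lift all forms to these charts. In a chart whose group has order $g$, the squared $L^2$ norm of a lift is at most $g$ times that of the form on $X$. So \eqref{v} holds up to a constant factor, and Lemma \ref{kohn} follows as before. To obtain \eqref{gram}, take a partition of unity subordinate to the charts, lift each member, divide it by $g$, and split it among finitely many patches. Steps 2 and 3 are unchanged.
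\end{rmk}

\end{document}
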